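# Gaussian Processes with Discontinuous Kernels in Finite and Countable Contexts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dash, Kaddar, Paquet and Staton asked for a semantic model of higher-order probabilistic programming that has Gaussian processes with discontinuous covariance kernels. We answer this question by studying the structural rules obeyed by calls to a random function. The answer depends on arity. For finite contexts of calls, we construct a cartesian closed category with a commutative affine monad that extends Borel probability and contains a Gaussian process for *every* Borel covariance. For countable contexts, we construct a Borel covariance on $\mathbb R$ that has a Gaussian process in *no* model whose real streams can be passed to Borel functions. We also obtain a consistent Borel family of finite-dimensional distributions that no model realizes, with or without streams.

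**Keywords:** monad, probabilistic programming, Gaussian process, structural rule, Kolmogorov extension

## 1 Introduction

**Random functions.** Higher-order probabilistic programs are commonly interpreted in a cartesian closed category with a probability monad $T$. The monad is commutative and affine, so independent program lines can be reordered and unused ones discarded. A random function is an element of $T(Y^X)$. Once sampled, it can be applied to any argument, including one computed from its own values. Quasi-Borel spaces [8] are the standard model.

**Gaussian processes.** The most widely used random functions are Gaussian processes. Classically, there is one for every positive semidefinite covariance. Quasi-Borel spaces contain only some of them, because their random functions must be jointly measurable; white noise is already excluded [12, §2.3]. Dash et al. implement Gaussian processes in the library LazyPPL, and list a semantic model for discontinuous covariances as an open question [2, §5.6.5].

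**Structural rules.** Structural rules also play a role in the work of Fujii, Tsai, Montacute and Hasuo on distributive laws [5]. They show that an effect passes through a class of terms when it is invariant under the structural rules that identify those terms: exchange, weakening and contraction. When the two sides do not match, they restrict the terms and rebuild a monad by left Kan extension.

Their theorems concern monads on sets. Our terms are programs that call a function $g$, and our effect is the sampling of its values. Application is pure, so calls can be exchanged, dropped and merged. Sampling must be invariant under all three rules.

**Finite contexts (§3).** For finitely many calls, Gaussian conditioning has this invariance at every consistent table of earlier answers. We restrict to programs that make finitely many calls in each run, and obtain a model by Kan extension.

**Countable contexts (§§4, 5).** With streams, a program can read infinitely many values before it chooses its next argument. We show that exchange and weakening then force certain answers at such arguments. In our example, two chains of these rules force different answers at one argument. The difference is the boundary term of an integration by parts.

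**Contributions and organization.** After fixing the notion of model (§2), we prove the following.

- One model realizes all Borel Gaussian processes, compatibly with Borel parameters and reindexing (Thm. 5).
- Some Borel Gaussian process on $\mathbb R$ is realized in no model with streams (Thm. 14(1)). Hence the restriction to finite contexts is necessary.
- Some non-Gaussian Borel process is realized in no model (Thm. 14(2)). Hence Gaussianity cannot be dropped either.

Technical proofs are in Appendix A.

**Related work.** The closest earlier model is due to Kaddar and Staton [12]. It has Bernoulli white noise on an abstract type of names, but no real numbers or general covariances. The negative results they survey concern particular models, whereas Thm. 14 covers all models. Fubini extensions [17] provide a continuum of essentially pairwise independent variables, evaluated at an independent random index. Recent models with commutative affine monads include [4, 9]; to our knowledge, they do not address this question.

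The passage from a category of programs to a monad on presheaves follows Power [16] and Ackerman et al. [1]. The counterexample combines four known ideas:

- the orthogonal group cannot act pointwise on Gaussian space [6];
- a random object can be conditioned by moving its origin [18];
- random signs can hide a shift of the mean [11];
- compatible marginals around a cycle need not have a joint extension [19].

## 2 Preliminaries

A *Borel space* is a standard Borel space, and $\mathbf{Sbs}$ is their category. For a measure $\nu$ on $X$ and a Markov kernel $\kappa\colon X\rightsquigarrow Y$, we write $\nu\ltimes\kappa$ for the joint measure on $X\times Y$.

We use disintegration, and the fact that every Markov kernel is the law of $f(x,r)$ for a Borel map $f$ and a standard normal $r$ [13]. We also use three facts from [14, 15.6, 15.2, 12.17]:

- uncountable Borel spaces are isomorphic;
- a Borel injection has a Borel image and a Borel inverse;
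- the cosets of a closed subgroup of a Polish group have a Borel selector.

**Definition 1 (model).** A *model* consists of a cartesian closed category $\mathcal E$, a commutative affine strong monad $T$ on it, a functor $J\colon\mathbf{Sbs}\to\mathcal E$ preserving finite products and finite coproducts, and an interpretation of each Markov kernel $X\rightsquigarrow Y$ as a morphism $JX\to TJY$. We require:

- **(M1)** The interpretation preserves composites and products of kernels, and sends the Dirac kernel of $f$ to $\eta\circ Jf$.
- **(M2)** Each morphism $1\to TJY$ interprets exactly one probability measure, called its *law*.

The model is *conservative* if $J$ is full and faithful, $J$ preserves countable coproducts, and the interpretation is bijective for all $X$ and $Y$.

The model *has streams* if there is a morphism $c\colon (J\mathbb R)^{J\mathbb N}\to J(\mathbb R^{\mathbb N})$ whose $n$-th component is evaluation at $n$, for every $n\in\mathbb N$.

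We usually omit $J$ and use monadic do-notation.

**Example 2.** A model has streams whenever $J$ preserves countable products. Quasi-Borel spaces form a conservative model with streams [8].

**Definition 3 (process).** A *Borel process* on $X$ with values in $Y$ is a family of Markov kernels $\mu_n\colon X^n\rightsquigarrow Y^n$ such that
$$\mu_k(x\circ\alpha)=(Y^\alpha)_*\,\mu_n(x)\qquad\text{for every function }\alpha\colon k\to n.$$
A *covariance* on $X$ is a symmetric positive semidefinite Borel map $K\colon X\times X\to\mathbb R$. Together with a Borel mean $m\colon X\to\mathbb R$, it gives the *Gaussian process* $\mu_n(x)=\mathcal N(m(x),K_{xx})$, where $K_{xx}=(K(x_i,x_j))_{i,j}$.

The consistency condition has the shape of the commutativity square of [5], with all structural rules allowed.

**Definition 4 (realization).** A morphism $\gamma\colon1\to T(Y^X)$ *realizes* $\mu$ if, for each $n$, the following morphisms $X^n\to T(Y^n)$ are equal:
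$$\mathsf{do}\ \{g\leftarrow\gamma;\ \mathsf{return}\ g(x)\}\;=\;\mu_n(x).\tag{1}$$
Here $g(x)$ abbreviates $(g(x_1),\dots,g(x_n))$.

## 3 Gaussian Processes in Finite Contexts

**Theorem 5.** *There is a conservative model that realizes every Gaussian process.*

*More precisely, each jointly Borel family $(m_b,K_b)_{b\in B}$ of means and covariances on $X$ has a morphism $\mathsf{gp}_{m,K}\colon B\to T(\mathbb R^X)$ that satisfies (1) with $b$ as a free variable. For every jointly Borel family $f_b\colon X'\to X$, we have*
$$\mathsf{do}\ \{g\leftarrow\mathsf{gp}_{m,K}(b);\ \mathsf{return}\ g\circ f_b\}=\mathsf{gp}_{m\circ f,\;K\circ(f\times f)}(b).\tag{2}$$

### 3.1 Finitary Programs

A *query space* is a set $B\times\mathbb R^X$, where $B$ and $X$ are Borel spaces and $B\ne\emptyset$. Here $\mathbb R^X$ is the set of all functions.

**Definition 6 (finitary map).** A *program* from $B\times\mathbb R^X$ to a Borel space $Y$ is a sequence of Borel maps $q_n\colon B\times\mathbb R^n\to X+Y$. On input $(b,\omega)$, having received answers $u\in\mathbb R^n$, it either calls $\omega$ at $q_n(b,u)\in X$ or returns $q_n(b,u)\in Y$. We require it to return on every input.

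A map into $Y$ is *finitary* if some program computes it. A map into $B'\times\mathbb R^{X'}$ is finitary if its first component and its uncurried second component $(B\times X')\times\mathbb R^X\to\mathbb R$ are finitary.

Let $\mathbf C$ be the following essentially small category. Its objects are the subsets of query spaces with finitary indicator functions. Its morphisms are restrictions of finitary maps, and they compose by inlining calls. It has finite products. Taking $X=\emptyset$ embeds $\mathbf{Sbs}$ fully, preserving finite products.

A *partition* of an object $U$ is the family of fibres of a morphism $U\to\mathbb N$. We also count the empty family as a partition of an empty object. Partitions are coproduct cocones in $\mathbf C$, by case distinction. They are preserved by each functor $V\times(-)$.

### 3.2 Invariance under the Structural Rules

For a covariance $K$ on $X$, put $\Omega_K=\mathbb R^X$. We run a program on $\Omega_K$ *lazily* as follows. After calls $x\in X^n$ with answers $u$, the answer at $x'$ is drawn from
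$$\mathcal N\bigl(K_{x'x}K_{xx}^+u,\ \ K_{x'x'}-K_{x'x}K_{xx}^+K_{xx'}\bigr),\tag{3}$$
where $(-)^+$ is the pseudoinverse. This is a Markov kernel in $(x,u,x')$.

We write $K\oplus L$ for the orthogonal sum of covariances, so that $\Omega_{K\oplus L}=\Omega_K\times\Omega_L$.

**Lemma 7.** *The lazy run returns almost surely. The law of its result depends only on the finitary map $t$ that the program computes; call it $P_K(t)$. Moreover:*

1. *If $f\colon X'\to X$ is Borel, then $P_K(\omega\mapsto t(\omega\circ f))=P_{K\circ(f\times f)}(t)$.*
2. *Let $s\colon\Omega_K\to B$, $f\colon B\times\Omega_L\to Y$ and $t\colon\Omega_K\times Y\to Y'$ be finitary maps into Borel spaces. Then $\kappa_f(b)=P_L(f(b,-))$ is a Markov kernel. Under $P_{K\oplus L}$, the pair $(s\omega,f(s\omega,\omega'))$ has law $P_K(s)\ltimes\kappa_f$, and the law of $t(\omega,f(s\omega,\omega'))$ depends on $f$ only through $\kappa_f$.*

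This lemma plays the role that extranaturality plays in [5]. A construction on presentations of terms descends to the terms themselves.

### 3.3 The Construction

Define a category $\mathbf P$ with the same objects as $\mathbf C$. A morphism $U\to V$ is represented by a covariance $L$ and a morphism $f\colon U\times\Omega_L\to V$ of $\mathbf C$. Two representatives are identified if they give the same law to
$$t(\omega,f(s\omega,\omega'))$$
for every covariance $K$, every *environment* $s\colon\Omega_K\to U$, and every *test* $t\colon\Omega_K\times V\to2$ in $\mathbf C$.

Composition and tensor are those of $\mathbf C$, with the orthogonal sum of the two covariances. The covariance on the empty space gives a functor $\iota\colon\mathbf C\to\mathbf P$.

**Proposition 8.** *The category $\mathbf P$ is symmetric monoidal, its unit is terminal, and $\iota$ is strict symmetric monoidal. Partitions are coproduct cocones in $\mathbf P$. For Borel spaces $B$ and $Y$, the map $f\mapsto\kappa_f$ is a bijection from $\mathbf P(B,Y)$ to Markov kernels, and it preserves composites and products.*

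**Proof of Thm. 5.** Let $\mathcal E$ and $\mathcal E'$ be the categories of presheaves on $\mathbf C$ and $\mathbf P$, respectively, that send partitions to products. Each is a small orthogonality class and hence reflective. Each contains the representables $yU$.

For Day convolution we have $[yU,A]=A(U\otimes-)$. Every presheaf is a colimit of representables, so both subcategories are closed under all internal homs $[A',-]$. By Day's reflection theorem [3], a reflective subcategory with this property is symmetric monoidal closed, and its reflection is strong symmetric monoidal. On $\mathcal E$ the structure is cartesian, and it is computed as in presheaves.

Restriction $\iota^*\colon\mathcal E'\to\mathcal E$ has a left adjoint $\iota_!$, given by left Kan extension followed by reflection. Kan extension along $\iota$ is strong symmetric monoidal [10], and therefore so is $\iota_!$. Hence $T=\iota^*\iota_!$ is a symmetric monoidal monad, that is, a commutative monad [15].

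Since $\iota_!yU\cong yU$, the Kleisli category of $T$ restricted to representables is $\mathbf P$, as a monoidal category. Also $T1=\mathbf P(-,1)=1$, so $T$ is affine. The Yoneda embedding preserves finite products and turns partitions into coproducts in $\mathcal E$. By Prop. 8, we obtain a conservative model.

Given $(m_b,K_b)$, define a covariance $L$ on $B\times X$ by
$$L((b,x),(b',x'))=[b=b']\,K_b(x,x').$$
The map $(b,\omega)\mapsto m_b+\omega(b,-)$ represents a morphism $B\to\mathbb R^X$ of $\mathbf P$. Evaluation is finitary, so it has a transpose $y(\mathbb R^X)\to(y\mathbb R)^{yX}$. The composite is $\mathsf{gp}_{m,K}$.

Equation (1) holds because (3), applied to a fixed list of calls, samples the corresponding normal distribution. Equation (2) follows from Lem. 7(1), applied to $(b,x')\mapsto(b,f_b x')$ together with the identity on the environment. ∎

### 3.4 Examples

**Example 9.** The covariance $[x=y]$ gives Gaussian white noise on $\mathbb R$. Adding it to a continuous covariance gives the usual "nugget" models. The covariance $[x-y\in\mathbb Q]$ gives one independent normal value for each coset of $\mathbb Q$, although these cosets have no Borel transversal.

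**Example 10.** The model has a type $\mathbb N\to\mathbb R$ and an i.i.d. normal element of it. A program may read an unbounded, random number of its entries. What the model lacks is the morphism $c$ of Def. 1, which would pass all entries at once to a Borel function.

## 4 Views and Their Lifts

We now work in an arbitrary model. Suppose that $\gamma$ realizes $\mu$. Let $(I,\nu)$ be a Borel probability space, and let $x\colon I\to X^n$ be Borel. Exchanging the first two lines below, and using (1) and (M1), we find that
$$\mathsf{do}\ \{g\leftarrow\gamma;\ a\leftarrow\nu;\ \mathsf{return}\ (a,g(xa))\}\quad\text{has law}\quad\nu\ltimes(\mu_n\circ x).\tag{4}$$
From here on, (4) is our only assumption on $\gamma$.

**Lemma 11.** *In any closed program that produces $g\in Y^X$ and $x,x'\in X$, the event that $x=x'$ and $g(x)\ne g(x')$ has probability zero.*

Fix a finite measure $\lambda$ on a Borel space $D$. Put $D_\bot=D+\{\bot\}$, and fix a Borel list of *final calls* $\bar x\colon D_\bot\to X^\ell$. We consider programs that read some values of $g$, choose $d\in D$ or give up, and then make the final calls.

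**Definition 12 (view, lift).** A *view* $V$ of $\lambda$ consists of $(I,\nu)$ and $x$ as above, together with Borel maps $\mathrm{in}\colon D\to I$ and $\mathrm{out}\colon D\to Y^n$, such that
$$(\mathrm{in},\mathrm{out})_*\lambda\ \le\ Q_V:=\nu\ltimes(\mu_n\circ x).$$
A *chooser* for $V$ is a Markov kernel $\kappa\colon I\times Y^n\rightsquigarrow D_\bot$ such that $Q_V\ltimes\kappa$ restricts to $(\mathrm{in},\mathrm{out},\mathrm{id})_*\lambda$ on $I\times Y^n\times D$. The *lift* of $V$ is the law of
$$\mathsf{do}\ \{g\leftarrow\gamma;\ a\leftarrow\nu;\ d\leftarrow\kappa(a,g(xa));\ \mathsf{return}\ (d,g(\bar xd))\}.\tag{5}$$

To construct a chooser, take the conditional law of $d$ given $(\mathrm{in},\mathrm{out})$. Multiply it by the density of $(\mathrm{in},\mathrm{out})_*\lambda$ with respect to $Q_V$, and send the remaining mass to $\bot$. Any two choosers agree $Q_V$-almost everywhere.

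The next proposition shows that lifts are invariant under two forms of weakening.

**Proposition 13.** *Let $V$ be a view.*

1. *Its lift does not depend on the chooser, and gives the event $d\in D$ probability $\lambda(D)$.*
2. *Suppose that $\bar x(d)_l=x(\mathrm{in}\,d)_k$ for all $d\in D$. Then, under the lift, the $l$-th final answer is $(\mathrm{out}\,d)_k$ almost surely on $d\in D$.*
3. *Suppose that $x=x'\circ p$ for Borel maps $p\colon I\to I'$ and $x'$. Then $(I',p_*\nu,x',p\circ\mathrm{in},\mathrm{out})$ is a view with the same lift.*
4. *Suppose that, under $Q_V$, one answer is almost surely a Borel function of $a$ and the other answers. Then deleting that component of $x$ and $\mathrm{out}$ gives a view with the same lift.*

**Proof.** By (4), (M1) and (M2), the triple $(a,g(xa),d)$ in (5) has law $Q_V\ltimes\kappa$. This gives the probability in (1).

Given two choosers, couple them by a kernel into $D_\bot\times D_\bot$ that is diagonal wherever they agree. Run (5) with this kernel, making the final calls for both results $d$ and $d'$. Then $d=d'$ almost surely, so the final answers agree almost surely by Lem. 11. The two marginals are the two lifts, which proves (1).

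For (2), almost surely on $d\in D$ we have $a=\mathrm{in}\,d$ and $g(xa)=\mathrm{out}\,d$. Now apply Lem. 11.

For (3), the required inequality follows by taking marginals. Let $\tau\colon I'\rightsquigarrow I$ disintegrate $\nu$ along $p$. By (M1), we may produce $(pa,a)$ by sampling $a'\leftarrow p_*\nu$ and then $a\leftarrow\tau(a')$. The calls use only $a'$. Thus (5) becomes the program for the new view, with
$$\kappa'(a',y)=\int\kappa(a,y)\,\tau(a';da).$$
Under $Q_V$, the conditional law of $a$ given $(pa,y)$ is $\tau(pa)$. Hence $\kappa'$ is a chooser.

For (4), substitute the Borel function for the deleted answer in $\kappa$. The result is a chooser for the new view. It agrees with $\kappa$ almost everywhere, so it is also a chooser for $V$. With this chooser the two programs coincide. ∎

## 5 A Covariance with No Process

**Theorem 14.**

1. *There is a covariance $K$ on $\mathbb R$, with $K(x,x)=1$ for all $x$, whose centred Gaussian process is realized in no model with streams.*
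2. *There is a real-valued Borel process on $\mathbb R$ that is realized in no model.*

The theorem assumes neither conservativity nor equation (2). It excludes even a single random function with the prescribed finite-dimensional distributions.

All Hilbert spaces below are real. The *isonormal process* on a Hilbert space is the centred Gaussian family whose covariance is the inner product. We only use countably many of its coordinates at a time.

### 5.1 Two Bases

**Lemma 15.** *There are a separable Hilbert space $H$, orthonormal bases $e=(e_i)$ and $f=(f_i)$ of $H$, and a linear map $S$ from the algebraic span of both bases to $H$, such that:*

1. $\sum_i\|Se_i\|^4<\infty$ *and* $\sum_i\|Sf_i\|^4<\infty$;
2. $\langle u,Sv\rangle=-\langle Su,v\rangle$ *whenever $u$ or $v$ belongs to the basis $e$;*
3. $\langle f_0,Sf_0\rangle\ne0$.

We let $\sigma$ and $\tau$ range over the two bases. Let $A_\sigma$ be a copy of the compact group $\{\pm1\}^{\mathbb N}$, acting on $H$ by sign changes in the basis $\sigma$. These actions define an orthogonal representation $\pi$ of the abstract free product $G=A_e*A_f$.

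**Lemma 16.** *The group $G$ embeds as a Borel subgroup of a compact metrizable group $Z$, continuously on $A_e$ and on $A_f$. The functions $h\mapsto\langle u,\pi(h)v\rangle$ are Borel on this subgroup.*

### 5.2 The Construction

Let $\mathcal H$ be the orthogonal sum of one copy of $H$ for each left coset of $G$ in $Z$. Choose a representative $r$ of each coset. For $h\in G$, let $[rh,u]$ be the vector $\pi(h)u$ in the copy for $rG$. Then $u\mapsto[z,u]$ is an isometry, $[zh,u]=[z,\pi(h)u]$, and
$$\langle[z,u],[z',v]\rangle=\begin{cases}\langle u,\pi(z^{-1}z')v\rangle&\text{if }z^{-1}z'\in G,\\0&\text{otherwise.}\end{cases}$$
This inner product does not depend on the representatives. It is Borel in $(z,z')$ by Lem. 16.

A *frame* is a pair $p=(z,\sigma)$, with vectors $p_i=[z,\sigma_i]$. Let $X$ be the Borel space of pairs of frames. On $X\times\mathbb N^2$, define
$$K\bigl((p,q,i,j),(p',q',i',j')\bigr)=\langle p_i,p'_{i'}\rangle\,\langle q_j,q'_{j'}\rangle.\tag{6}$$
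This is the Gram function of the unit vectors $p_i\otimes q_j$, so it is a covariance with unit diagonal.

Put $Y=\mathbb R^{\mathbb N\times\mathbb N}$. Collecting the entries $(i,j)$ turns the centred Gaussian process of (6) into a Borel process $\mu$ on $X$ with values in $Y$.

### 5.3 Four Views

Choose Borel selectors $s_\sigma$ for the left cosets of $A_\sigma$, and write
$$z=s_\sigma(z)\,\varepsilon_\sigma(z),\qquad\varepsilon_\sigma(z)\in A_\sigma.$$
Under Haar measure, $\varepsilon_\sigma(z)$ is uniform and independent of $s_\sigma(z)$, by right invariance. We regard sign sequences as diagonal matrices. Note that
$$[s_\sigma z,\sigma_i]=\varepsilon_\sigma(z)_i\,[z,\sigma_i].\tag{7}$$

Let $W$ be isonormal on $H\otimes H$, and put $W^{\sigma\tau}_{ij}=W(\sigma_i\otimes\tau_j)$. Let $D=Z\times Z\times Y^4$. Let $\lambda_0$ be the law of $(z,w,(W^{\sigma\tau})_{\sigma,\tau})$, where $z$ and $w$ have Haar measure and the three components are independent. The four final calls are
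$$x^{\sigma\tau}=\bigl((s_\sigma z,\sigma),(s_\tau w,\tau)\bigr),$$
with arbitrary values at $\bot$.

We propose two answers to each call. Define
$$C^{\sigma\tau}_{ij}=\langle\sigma_i,S\tau_j\rangle,\qquad R^{\sigma\tau}_{ij}=-\langle S\sigma_i,\tau_j\rangle,$$
$$y_C^{\sigma\tau}=\varepsilon_\sigma(z)\,(W^{\sigma\tau}+C^{\sigma\tau})\,\varepsilon_\tau(w),\qquad y_R^{\sigma\tau}=\varepsilon_\sigma(z)\,(W^{\sigma\tau}+R^{\sigma\tau})\,\varepsilon_\tau(w).$$
By Lem. 15(2) and (3), everywhere on $D$ we have
$$y_C^{\sigma\tau}=y_R^{\sigma\tau}\ \text{ for }(\sigma,\tau)\ne(f,f),\qquad y_C^{ff}\ne y_R^{ff}.\tag{8}$$

Consider the following four candidates for views. In each, $I=Z\times Z$, the measure $\nu$ is the law of $\mathrm{in}$ under $\lambda_0$, and the calls factor through $\mathrm{in}$ as displayed.

| | $\mathrm{in}$ | calls | $\mathrm{out}$ |
|---|---|---|---|
| $\mathsf{Col}_\tau$ | $(z,\ s_\tau w)$ | $x^{e\tau},\ x^{f\tau}$ | $y_C^{e\tau},\ y_C^{f\tau}$ |
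| $\mathsf{Row}_\sigma$ | $(s_\sigma z,\ w)$ | $x^{\sigma e},\ x^{\sigma f}$ | $y_R^{\sigma e},\ y_R^{\sigma f}$ |

The index of $\mathsf{Col}_\tau$ omits the column signs $\varepsilon_\tau(w)$, and these signs hide the shift $C$. The row signs hide $R$ in the same way.

**Lemma 17.** *For each candidate $V$, the measure $(\mathrm{in},\mathrm{out})_*\lambda_0$ has a density $\rho_V$ with respect to $Q_V$. Under $Q_V$, each of the two answers is almost surely a Borel function of the index and the other answer.*

**Proposition 18.** *In no model is there a $\gamma\colon1\to T(Y^X)$ that satisfies (4) for $\mu$.*

**Proof.** Suppose that there is one. Choose $k\ge1$ such that the set
$$D_k=\{d\mid\rho_V(\mathrm{in}_V d,\mathrm{out}_V d)\le k\text{ for all four }V\}$$
has positive $\lambda_0$-measure, and put $\lambda=k^{-1}\lambda_0|_{D_k}$. Then
$$(\mathrm{in},\mathrm{out})_*\lambda\ \le\ k^{-1}\rho_V\,[\rho_V\le k]\,Q_V\ \le\ Q_V,$$
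so all four candidates are views of $\lambda$.

Fix $(\sigma,\tau)$. By Lem. 17 and Prop. 13(4), we may delete from $\mathsf{Col}_\tau$ the call other than $x^{\sigma\tau}$. By Prop. 13(3), we may then reduce its index to $(s_\sigma z,s_\tau w)$. Neither step changes the lift.

Do the same to $\mathsf{Row}_\sigma$. The two resulting views have the same index space, measure, call and map $\mathrm{in}$. Their maps $\mathrm{out}$ are $y_C^{\sigma\tau}$ and $y_R^{\sigma\tau}$. By (8), they are the same view unless $\sigma=\tau=f$. Taking $(\sigma,\tau)=(e,f),(e,e),(f,e)$ in turn gives
$$\mathrm{lift}(\mathsf{Col}_f)=\mathrm{lift}(\mathsf{Row}_e)=\mathrm{lift}(\mathsf{Col}_e)=\mathrm{lift}(\mathsf{Row}_f).$$

Under this common law, the event $d\in D$ has probability $\lambda(D)>0$. Apply Prop. 13(2) to the two ends of the chain. Almost surely on this event, the final answer at $x^{ff}$ equals both $y_C^{ff}$ and $y_R^{ff}$. This contradicts (8). ∎

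**Proof of Thm. 14.** The spaces $X$, $Y$ and $X\times\mathbb N^2$ are uncountable, so they are Borel isomorphic to $\mathbb R$. Statement (2) therefore follows from Prop. 18.

For (1), suppose that $\gamma_0$ realizes the centred Gaussian process of (6) in a model with streams. Using a bijection $\mathbb N\cong\mathbb N^2$, define
$$\gamma=\mathsf{do}\ \{g\leftarrow\gamma_0;\ \mathsf{return}\ \bigl(x\mapsto c((i,j)\mapsto g(x,i,j))\bigr)\}.$$
For this $\gamma$, the program in (4) has a law on $I\times Y^n$. Its marginal on $I$ and any finite set of matrix entries is the required one, by (4) for $\gamma_0$. These marginals determine the law. So $\gamma$ satisfies (4) for $\mu$, contradicting Prop. 18. ∎

**Remark 19.** Each proposed answer in §5.3 is an infinite matrix, and the changes of basis are infinite sums. The chooser must read such a matrix before it fixes the final calls. This is the step that cannot be expressed in the model of Thm. 5.

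## 6 Conclusions and Future Work

Gaussian processes with arbitrary Borel covariances are compatible with higher-order functions, commutativity and Borel probability. They become inconsistent with these once Borel functions can be applied to whole streams. In both directions, the deciding property is the invariance of sampling under the structural rules for calls.

Two questions remain. We have not characterized the covariances that can be realized in models with streams. Also, Thm. 5 treats Borel families of covariances; it does not provide a single operator that takes the covariance as a higher-order argument.

## A Proofs

### A.1 Proof of Lem. 7

We may assume that $X\ne\emptyset$. On any finite set of points, write $K$ as the Gram matrix of vectors $v_x$. Call a table $(x,u)$ *consistent* if $u_i=\langle h,v_{x_i}\rangle$ for some $h$ in $E=\operatorname{span}\{v_{x_i}\}$. Such an $h$ is unique.

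Formula (3) has the following description. Add to $h$ an independent standard Gaussian vector in the orthogonal complement of $E$ inside $E+\mathbb Rv_{x'}$. Then answer with the inner product of the sum with $v_{x'}$. In particular, tables stay consistent, and (3) does not depend on the order of the table. The structural rules follow.

- *Exchange.* Two fixed calls $x'$ and $x''$, in either order, add a standard Gaussian vector in the complement of $E$ inside $E+\mathbb Rv_{x'}+\mathbb Rv_{x''}$.
- *Weakening.* A last call does not change the law of the earlier answers.
- *Contraction.* A repeated call receives the same answer.

By contraction, almost every lazy run is a run on some actual function $\omega$. Hence it returns.

Let programs $q$ and $q'$ compute the same map. Truncate each after $n$ calls, and pad it with dummy calls if it returns earlier. Run the truncation of $q$ and then that of $q'$ on one table.

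In any interleaving, two adjacent calls from different programs are both determined by the answers preceding them. They can therefore be exchanged. After $n^2$ exchanges the programs run in the opposite order. By weakening, each program has the same law in the joint run as when run alone.

If both programs return, their results agree, since the joint table extends to a function $\omega$. The probability that either has not returned tends to zero as $n\to\infty$. Thus the two laws are equal.

For (1), compose each call of a program for $t$ with $f$. The two lazy runs use identical kernels (3).

For (2), the probability of returning in a given Borel set within $n$ calls is Borel in $b$. Taking the limit shows that $\kappa_f$ is a Markov kernel. The Gram matrices of $K\oplus L$ are block diagonal, so the two tables evolve separately. Run $s$, then $f$, then $t$. Given the run of $s$, the middle stage has result law $\kappa_f(s\omega)$ and leaves the $K$-table unchanged. Both claims follow. ∎

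### A.2 Proof of Prop. 8

By Lem. 7(1), laws are unchanged when we reorder orthogonal summands or delete unused ones.

The equivalence is a congruence. A morphism composed before $f$ can be absorbed into the environment. A morphism composed after $f$, or tensored with it, can be absorbed into the test once its covariance is added to $K$. The symmetric monoidal axioms hold on representatives up to reordering summands. The unit is terminal because a test on $1$ does not use the noise of the morphism.

Let $(U_n)$ be a partition of $U$. Morphisms $(L_n,f_n)\colon U_n\to V$ glue by case distinction, with covariance $\bigoplus_nL_n$.

For uniqueness, suppose that two morphisms agree on each $U_n$, and take an environment $s$ and a test $t$. A nonempty $U_n$ contains a point $(b,\omega)$ with $\omega$ finitely supported, because membership is decided by a finite run. This point is a morphism $1\to U_n$. Redirecting $s$ to it outside $s^{-1}(U_n)$ gives an environment for $U_n$. Hence the event "$s\omega\in U_n$ and $t$ succeeds" has the same probability for both morphisms. Now sum over $n$. An empty object has no environments, so it is initial.

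Constant environments show that $\kappa_f$ depends only on the class of $f$. By Lem. 7(2), the map $f\mapsto\kappa_f$ is injective and preserves composites and products. It is surjective because one standard normal variable suffices to sample any Markov kernel. ∎

### A.3 Proof of Lem. 11

The indicator of the event is a morphism $Y^X\times(X\times X)\to2$. The Borel space $X\times X$ is the coproduct of its diagonal and the complement. Both $J$ and $Y^X\times(-)$ preserve this coproduct.

On the diagonal, the pair $(g(x),g(x'))$ factors through the diagonal of $Y$. On the complement, the test $x=x'$ is false. So the indicator is constantly false, and its law in any closed program is the Dirac measure at false. ∎

### A.4 Proof of Lem. 15

Put $H=L^2[0,1]\oplus\ell^2$. For $u\in C^1[0,1]$, let $S(u\oplus v)=u'\oplus0$.

Let $(u_n)$ be an orthonormal basis of $L^2[0,1]$ consisting of $C^1$ functions. Choose integers $r_n\ge\max(2,\,2^n\|u_n'\|^4)$, and split the standard basis of $\ell^2$ into blocks of sizes $r_n-1$. The span of $u_n$ and the $n$-th block has dimension $r_n$. It has an orthonormal basis in which every coordinate of $u_n$ equals $r_n^{-1/2}$.

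The union of these bases is an orthonormal basis $(b_i)$ of $H$. Its members have the form $r_n^{-1/2}u_n\oplus v$, and
$$\sum_i\|Sb_i\|^4=\sum_n r_n^{-1}\|u_n'\|^4<\infty.$$

Obtain $e$ in this way from $u_n(t)=\sqrt2\sin((n+1)\pi t)$. Obtain $f$ from an orthonormal basis of polynomials with $u_0(t)=\sqrt3\,t$, taking $f_0$ in the first block. This proves (1).

For vectors $a$ and $b$ with first components $u$ and $v$, integration by parts gives
$$\langle a,Sb\rangle+\langle Sa,b\rangle=u(1)v(1)-u(0)v(0).$$
This vanishes if $a$ or $b$ belongs to $e$, which proves (2). For $a=b=f_0$ it equals $3/r_0$, which proves (3). ∎

### A.5 Proof of Lem. 16

Truncating sign sequences gives homomorphisms $G\to G_n=\{\pm1\}^n*\{\pm1\}^n$. A nonempty reduced word stays reduced in $G_n$ for large $n$. Each $G_n$ is countable, and it is residually finite because it is a free product of finite groups [7].

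For each $n$ and each nontrivial element of $G_n$, choose a finite quotient in which that element survives. Let $Z$ be the product of these countably many finite groups. The induced homomorphism $G\to Z$ is injective. It is continuous on each $A_\sigma$, since each of its components depends on finitely many signs.

Reduced words form a Borel space, namely a countable disjoint union of finite products of the sets $A_\sigma\setminus\{1\}$. On each piece, the map to $Z$ is continuous, and $\pi$ is continuous in the strong operator topology. A Borel injection has a Borel image and a Borel inverse, so both claims follow. ∎

### A.6 Proof of Lem. 17

Consider $\mathsf{Col}_\tau$, and condition on the index $(z,s_\tau w)$. By (7), the two answers under $Q_V$ have the law of
$$\bigl(\varepsilon_\sigma(z)\,W^{\sigma\tau}\bigr)_{\sigma=e,f}.$$
We have $W^{f\tau}_{kj}=\sum_i\langle f_k,e_i\rangle W^{e\tau}_{ij}$ almost surely, since this is an $L^2$-convergent series of independent variables. The same holds with $e$ and $f$ exchanged. The signs $\varepsilon_\sigma(z)$ are Borel functions of the index, so the second claim follows.

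Under $\lambda_0$, the conditional law of $\mathrm{out}$ is that of
$$\bigl(\varepsilon_\sigma(z)\,(W^{\sigma\tau}+C^{\sigma\tau})\,\beta\bigr)_{\sigma=e,f},$$
where $\beta=\varepsilon_\tau(w)$ is a uniform sign sequence independent of $W$. We may cancel the common factors $\varepsilon_\sigma(z)$ when comparing the two laws.

The $j$-th columns of $W^{e\tau}$ and $W^{f\tau}$ list the values of $W_j=W(-\otimes\tau_j)$ on the two bases. The $W_j$ are independent isonormal processes on $H$. By symmetry, the processes $\beta_jW_j$ have the same joint law and are independent of $\beta$. Thus the second law arises from the first by shifting each $W_j$ by $\pm\langle-,a_j\rangle$, with independent uniform signs, where $a_j=S\tau_j$.

A shift by $\langle-,a\rangle$ has density $\exp(W_j(a)-\|a\|^2/2)$, and $W_j(a)$ is a measurable function of the listed values. So the density for column $j$ is
$$\rho_j=\cosh(W_j(a_j))\,\exp(-\|a_j\|^2/2).$$
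Its second moment is
$$\mathbb E[\rho_j^2]=\cosh(\|a_j\|^2)\le\exp(\|a_j\|^4/2).$$
By Lem. 15(1), the martingale $\prod_{j<n}\rho_j$ is bounded in $L^2$. It therefore converges in $L^1$, and its limit is a density for the second law with respect to the first.

This holds for every value of the index, so $(\mathrm{in},\mathrm{out})_*\lambda_0\ll Q_V$. The argument for $\mathsf{Row}_\sigma$ is the same, with rows in place of columns and shifts $-S\sigma_i$. ∎
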